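# Multi-Hop Throughput of Wireless Networks With Random Connections: A Scaling Law for General Gain Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multi-hop throughput of a static wireless network whose channel gains are drawn independently from a common distribution. Gowaikar, Hochwald, and Hassibi introduced this model and gave achievable rates, but its optimal scaling has remained open. We give a formula for the throughput that applies to every gain distribution and every monotone link-rate function, both of which may depend on the number $n$ of nodes. The upper and lower bounds differ only by a constant factor and by an arbitrarily small shift of two percolation thresholds. The lower bound is achieved by parallel opportunistic routing, in which relays are selected for their strong links and links select the slots with weak interference. For fixed-rate links, the best throughput over all distributions is shown to be $\Theta(n/\log n)$. Exact orders are also obtained for on–off, power-law, log-normal, and Rayleigh gains.

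**Index Terms:** Multi-hop, multi-user diversity, opportunistic routing, random connections, throughput scaling.

## I. Introduction

In [1], Gupta and Kumar showed that multi-hop routing among $n$ nodes in the plane carries a total throughput of $O(\sqrt n)$. This order was later attained in random networks by a percolation argument [2]. These results assume that distance governs the channel gains. In [3], Gowaikar, Hochwald, and Hassibi proposed a model for environments governed by obstacles and scattering, in which the gains are independent and identically distributed (i.i.d.). They kept the links above a threshold and routed along vertex-disjoint paths [4]. For some distributions this gives $n$ divided by a power of $\log n$. To our knowledge, neither the optimal order for a general distribution nor the best order over all distributions has been determined.

Later work concentrated on one or two hops, with the served pairs chosen according to the current gains. The single-hop throughput under Rayleigh fading is $\Theta(\log n)$ [5]. For distributions with finite mean and variance, bounds of $O(n^{1/3})$ for one hop and $O(n^{1/2})$ for opportunistic relaying were given in [6]. The first was approached within a factor $n^{\delta}$ in [7], and other classes of single-hop networks were treated in [8]. These results do not determine the throughput when the gains are static and a prescribed fraction of the pairs must be served.

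In this paper, we solve that problem using the parallel opportunistic routing of Shin, Chung, and Lee [9]. Their idea, developed for geometric networks with Rayleigh fading, is to let all flows select relays according to the realized channels and to spend the resulting power gain on additional simultaneous transmissions. They use a separate mode near the destination, since a terminal cannot be selected. We apply the selection to slots as well as to relays. We then prove that no routing and scheduling policy does better by more than a constant factor, apart from the threshold shift mentioned above.

Several other ingredients are borrowed. The graph of strong links comes from [3], the division into backbone and access links from [2], first-fit grouping from random graph coloring [10], and traffic spreading from [11]. The converse refines the union bounds over active sets used for one hop in [5].

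Section II specifies the model, and Section III presents the protocol. Section IV proves the two bounds and evaluates them. Section V concludes.

## II. System and Channel Models

There are $n$ nodes, with $n$ even. The power gains $\gamma_{uv}=\gamma_{vu}\ge0$, $u<v$, are i.i.d. copies of a random variable $\gamma$ with distribution $F$. They are fixed in time and known to the scheduler. An independent uniform perfect matching divides the nodes into $N=n/2$ source–destination (S–D) pairs. Every node may also relay.

In each slot, a set of directed links with pairwise distinct endpoints is active. All transmitters use the same power. If $A$ is the set of transmitters, an active link $(u,v)$ carries the rate
$$R\Big(\gamma_{uv},\sum_{w\in A\setminus\{u\}}\gamma_{wv}\Big).$$
The function $R(\theta,\tau)\in[0,\infty)$ is nondecreasing in the signal $\theta$ and nonincreasing in the interference $\tau$. With noise power $\sigma^2>0$, examples are the adaptive rate $\log(1+\theta/(\sigma^2+\tau))$ and the fixed rate
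$$R(\theta,\tau)=\mathbf 1\{\theta\ge\beta(\sigma^2+\tau)\}.\tag{1}$$
Both $F$ and $R$ may depend on $n$.

A schedule is any time-sharing of such slots. It gives each link an average capacity, and traffic may be split over arbitrary paths subject to these capacities. Fix $\eta\in(0,1)$. The **throughput** $T_\eta(n)$ is the largest value of $\lambda|\mathcal P|$ such that a set $\mathcal P$ of at least $\eta N$ pairs can be served simultaneously at rate $\lambda$ each.

It is convenient to order the links by strength. For $0<d\le n$, let
$$\theta(d)=\max\{\theta\ge0:\Pr\{\gamma\ge\theta\}\ge d/n\}.$$
Give each pair of nodes $e$ an independent **rank** $r_e$, uniform on $(0,n]$, and set $\gamma_e=\theta(r_e)$. This produces the distribution $F$. The links of rank at most $d$ form a graph $G_d$, distributed as the Erdős–Rényi graph $G(n,d/n)$. All its links have gain at least $\theta(d)$.

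Logarithms are natural. "With high probability" (whp) means with probability tending to one, uniformly in $F$ and $R$.

## III. Routing Protocol

We first introduce the scaling parameters. Let $S_j$ be a sum of $j$ independent copies of $\gamma$, with $S_0=0$. Define
$$\kappa(\tau)=\max\big\{k\in\{1,\dots,n\}:\Pr\{S_{k-1}\le\tau\}\ge k/n\big\},\qquad\tau\ge0,\tag{2}$$
$$B(d)=\sup_{\tau\ge0}\kappa(\tau)R(\theta(d),\tau),\qquad
\Psi(x)=\sup_{x\le d\le n}B(d)\,\frac{\log(2+d)}{\log n}.\tag{3}$$
The function $\kappa$ is nondecreasing, and $B$ is nonincreasing.

The meaning of (2) is that a link offered about $n/k$ slots, each with $k-1$ other transmitters, can expect to find one with interference at most $\tau$. Accordingly, $B(d)$ will be the order of the total rate that links of $G_d$ carry in one slot. Routes in $G_d$ need about $\log n/\log d$ hops, which explains $\Psi$.

### A. Parallel Opportunistic Scheduling

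Fix $1\le d\le n$ and $\delta\in(0,1/2]$ with $1/\delta$ an integer. Choose $\tau$ so that $k=\kappa(\tau)$ satisfies $kR(\theta(d),\tau)\ge B(d)/2$. Put
$$q=\lceil d/\delta\rceil,\qquad m=\lceil\delta k/4\rceil,\qquad g=\lceil 3n/(\delta^3k)\rceil .$$
For disjoint links $e$ and $f$, let $w(e,f)$ be the sum of the four gains between an endpoint of $e$ and an endpoint of $f$.

- *Step 1:* Give every pair of nodes an independent uniform color from $\{1,\dots,q\}$. Keep a link of $G_d$ if no adjacent link of $G_d$ has the same color. The kept links of each color form a matching.
- *Step 2:* For each color, open $g$ empty groups and process the kept links in lexicographic order. A link $e$ joins the first group that has fewer than $m$ members and satisfies $\sum_{f\in\text{group}}w(e,f)\le\delta\tau$. If there is no such group, $e$ is rejected.
- *Step 3:* From each completed group, remove every link whose total weight to the other members exceeds $\tau$.

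Each group is then active for two slots, once with an arbitrary orientation of its links and once with the reverse orientation. Let $H_d$ be the graph of surviving links. It is independent of the S–D pairing.

### B. Routing Modes

**Mode 1** carries packets across the network over $H_d$, with $d$ chosen to balance link strength against the number of hops. When $d$ is large, this mode suffices.

**Mode 2** is added when the best $d$ is small, in which case many terminals have no route in $H_d$. A second graph $H_{d'}$, with $d'>d$, carries packets between the terminals and the Mode 1 backbone. The two modes share time equally.

The flows in both modes are constructed in the proof of Theorem 1.

## IV. Throughput Scaling

For $c>1$, let $y(c)$ be the positive solution of $1-y=e^{-cy}$, and set $y(c)=0$ for $c\le1$. Define
$$b=b(\eta)=-\frac{\log(1-\sqrt\eta)}{\sqrt\eta}>1,\tag{4}$$
so that $y(b)^2=\eta$. We use three published results.

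- **(F1)** [12] For fixed $c>0$, whp the largest component of $G(n,c/n)$ has $(y(c)+o(1))n$ nodes and every other component has $o(n)$ nodes.
- **(F2)** [13], [14] For fixed $c>1$ and $\zeta>0$, there is $\nu>0$ such that whp every graph obtained from $G(n,c/n)$ by deleting at most $2\nu n$ links has a component with at least $(y(c)-\zeta)n$ nodes.
- **(F3)** [15] Suppose that a graph has $r\ge2$ nodes and unit link capacities, and that every cut $(S,S^c)$ contains at least $\phi|S||S^c|$ links. Then $c_0\phi/\log r$ units can be routed simultaneously between every two nodes, where $c_0>0$ is universal.

Also, by Chebyshev's inequality, a set of $xn$ nodes chosen independently of the pairing contains $(x^2+o(1))N$ S–D pairs whp.

### A. Opportunistic Routing

We begin by showing that the schedule retains almost all strong links.

**Lemma 1.** Fix $\delta$. Uniformly for $1\le d\le n$, whp $H_d$ misses at most $6\delta dn$ links of $G_d$. Each link of $H_d$ has, in each direction, capacity at least
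$$\frac{\delta^4B(d)}{32\,dn}.\tag{5}$$

*Proof.* After Step 3, every receiver has interference at most $\tau$. The schedule has at most $2qg\le16dn/(\delta^4k)$ slots, which gives (5). We show that each step loses at most $2\delta dn$ links whp.

The links of $G_d$ with color $i$ form a graph $G^{(i)}\sim G(n,p)$, where $p=d/(qn)\le\delta/n$. A link is lost in Step 1 with probability at most $2np\le2\delta$, so the expected total loss is at most $\delta dn$. Changing one link of $G^{(i)}$ changes the loss in that color by at most three. By the Efron–Stein inequality, this loss has variance $O(n)$. The total loss therefore has standard deviation $O(q\sqrt n)=o(dn)$, and Chebyshev's inequality applies.

For Step 2, note that $4(m-1)\le\delta(k-1)$. Thus $S_{k-1}$ contains $1/\delta$ disjoint blocks of $4(m-1)$ terms. If $S_{k-1}\le\tau$, some block has sum at most $\delta\tau$. By (2) and the union bound,
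$$\Pr\{S_{4(m-1)}\le\delta\tau\}\ge\delta k/n.\tag{6}$$

Fix a color $i$ and condition on $G^{(i)}$ only. The gains of pairs outside $G^{(i)}$ remain independent. Each is stochastically no larger than $\gamma$, because the conditioning makes small ranks less likely. A pair joining two distinct kept links of this color lies outside $G^{(i)}$.

When a link is processed, its gains to the earlier links have not yet been examined, and different groups involve disjoint sets of these gains. At most $2n/(\delta k)$ groups are full, so at least $n/(\delta^3k)$ are available. By (6), the conditional probability of rejection is at most $\exp(-\delta^{-2})\le\delta^2$. The number of rejections in this color is therefore dominated by a binomial variable with parameters $n/2$ and $\delta^2$. It exceeds $\delta^2n$ with probability at most $e^{-\delta^2n/6}$. A union bound over the $q\le2n/\delta$ colors bounds the total loss by $q\delta^2n\le2\delta dn$ whp.

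Finally, a group with $z$ members has $\sum_e\sum_{f\ne e}w(e,f)\le2\delta\tau z$. Step 3 thus removes at most $2\delta z$ of them, and none if $\tau=0$. Since $G_d$ has at most $dn$ links whp, the proof is complete. ∎

The lost links depend on the gains in a complicated way. The next two lemmas therefore allow arbitrary deletions.

**Lemma 2.** For every $\zeta\in(0,1/10]$, there is $d_0$ such that the following holds whp, uniformly for $d_0\le d\le n$. Every graph obtained from $G_d$ by deleting at most $\zeta dn/200$ links has a set of at least $(1-\zeta)n$ nodes, any two of which are joined by a path of at most $h=6\log n/\log d$ hops.

The proof is given in the Appendix.

**Lemma 3.** Fix $c>1$ and $0<\zeta\le y(c)/6$. There is $\nu\in(0,1]$ such that the following holds whp. For every graph $H$ obtained from $G_c$ by deleting at most $\nu n$ links, the largest component of $G_c$ contains a set $U$ with $|U|\ge(y(c)-\zeta)n$ such that every $S\subset U$ with $|S|\le|U|/2$ has at least $\nu|S|$ links of $H$ to $U\setminus S$.

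*Proof.* Take $\nu$ from (F2), and start with $U$ equal to the largest component $C$ of $G_c$. While some $S$ violates the condition, delete its links to $U\setminus S$ and remove $S$ from $U$. This deletes at most $\nu n$ further links. By (F2), a component with at least $(y(c)-\zeta)n$ nodes remains. By (F1), it cannot lie outside $C$ or inside a removed set, which has at most $|C|/2$ nodes. Hence it lies in the final $U$. ∎

**Theorem 1.** Fix $\eta,\epsilon\in(0,1)$. There is $c_1>0$, depending only on $\eta$ and $\epsilon$, such that for every $F$ and $R$, whp
$$T_\eta(n)\ge c_1\min\{\Psi(1+\epsilon),\,B(b+\epsilon)\}.\tag{7}$$

*Proof.* All implied constants in this proof depend only on $\eta$ and $\epsilon$.

*Mode 1 alone.* Set $\zeta=(1-\eta)/10$, take $d_0\ge2$ from Lemma 2, and let $d\ge d_0$. Construct $H_d$ with $6\delta\le\zeta/400$, and temporarily give its links unit capacity. Put $\lambda=\zeta^2d/(200h)$. Maximize the sum of the pair rates $\lambda_i$ subject to $\lambda_i\le\lambda$. By linear programming duality, the optimum equals
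$$\min_{\ell\ge0}\Big[\sum_e\ell_e+\lambda\sum_{i=1}^N\big(1-\operatorname{dist}_\ell(i)\big)^+\Big],\tag{8}$$
where $\operatorname{dist}_\ell(i)$ is the distance in $H_d$ between the terminals of pair $i$ under the link lengths $\ell$.

The optimum is at most $N\lambda$. An optimal $\ell$ therefore exceeds $\zeta/h$ on at most $N\lambda h/\zeta=\zeta dn/400$ links. Delete these links and apply Lemma 2. At least $(1-2\zeta)N$ pairs then have $\operatorname{dist}_\ell(i)\le\zeta$, so (8) is at least $(1-3\zeta)N\lambda$. It follows that at least $(1-6\zeta)N\ge\eta N$ pairs receive rate $\lambda/2$ or more.

Multiplying by the actual capacity (5) gives a throughput of $\Omega(B(d)\log d/\log n)$. Optimizing over $d$, we obtain
$$T_\eta(n)=\Omega(\Psi(d_0)).\tag{9}$$

*Modes 1 and 2 together.* Write $y_1=y(1+\epsilon)$ and $y_2=y(b+\epsilon)>\sqrt\eta$. Choose a new $\zeta\le y_1/6$ with $y_2-\zeta>\sqrt\eta$. For a sufficiently small constant $\delta$, Lemmas 1 and 3 give sets $U_1$ for $H_{1+\epsilon}$ and $U_2$ for $H_{b+\epsilon}$, with a common expansion constant $\nu$. The set $U_2$ is independent of the pairing, so it contains at least $\eta N$ pairs whp.

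Since $G_{1+\epsilon}\subset G_{b+\epsilon}$, both sets lie in the largest component of $G_{b+\epsilon}$. At most $2\zeta n$ nodes of that component are outside $U_2$. Thus $Z=U_1\cap U_2$ has at least $\alpha n$ nodes, where $\alpha=y_1/2$.

Put $K=1/(\nu\alpha)$. For $X\subset U_2$, let $\partial X$ be the set of links of $H_{b+\epsilon}$ from $X$ to $U_2\setminus X$. Then
$$|X|\le K|\partial X|+K|X\cap Z|.$$
For $|X|\le|U_2|/2$, this follows directly from expansion. Otherwise $|\partial X|\ge\nu|Z\setminus X|$, and the right side is at least $K\nu|Z|\ge n$. By the max-flow min-cut theorem, all nodes of $U_2$ can simultaneously send one unit to $Z$, with each link carrying at most $K$ and each node of $Z$ absorbing at most $K$. In Mode 2, sources use these flows and destinations use them in reverse.

In Mode 1, each pair spreads its unit from its entry nodes in $Z$ uniformly over $U_1$, and then collects it at its exit nodes in $Z$. The resulting demand between any two nodes of $U_1$ is at most $2K/(\alpha n)$. By (F3) with $\phi=\nu/n$, it can be routed with load $O(\log n)$ on each link of $H_{1+\epsilon}$. Using (5) for both modes gives
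$$T_\eta(n)=\Omega\Big(\min\Big\{\frac{B(1+\epsilon)}{\log n},\,B(b+\epsilon)\Big\}\Big).\tag{10}$$

Since $B$ is nonincreasing,
$$\Psi(1+\epsilon)\le\max\Big\{\Psi(d_0),\ \frac{B(1+\epsilon)\log(2+d_0)}{\log n}\Big\}.$$
Hence (9) and (10) imply (7). ∎

### B. Upper Bound for Arbitrary Routing

The converse must cover slots that mix links of very different strengths and interference levels. The following lemma places one constraint on all such slots. For a set $A$ and a node $v\notin A$, let
$$I_v(A)=\sum_{u\in A}\gamma_{uv}-\max_{u\in A}\gamma_{uv}.$$
Whichever transmitter in $A$ is intended for $v$, the interference at $v$ is at least $I_v(A)$.

**Lemma 4.** Whp, all disjoint nonempty sets $A,A'$ of equal size satisfy
$$\sum_{v\in A'}\frac1{\kappa(I_v(A))}\le22.\tag{11}$$

*Proof.* Fix $A,A'$ of size $k\le n/2$. Set $x=n/k\ge2$ and $Y_v=k/\kappa(I_v(A))$. The variables $Y_v$, $v\in A'$, are independent. We claim that for every integer $t\ge2$,
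$$\Pr\{Y_v\ge t\}\le t\,x^{-(t-1)}.\tag{12}$$

Let $j=\lfloor k/t\rfloor$. The event is impossible if $j=0$. Otherwise, it says that $I_v(A)$ lies in $J=\{\tau\ge0:\kappa(\tau)\le j\}$, an initial interval of $[0,\infty)$. By (2), every $\tau\in J$ satisfies $\Pr\{S_j\le\tau\}<(j+1)/n\le1/x$. Hence $\Pr\{S_j\in J\}\le1/x$.

Fix $t$ disjoint blocks of $j$ nodes in $A$. At least $t-1$ of them avoid the strongest transmitter. If $I_v(A)\in J$, the total gain to $v$ from each of these blocks also lies in $J$. Independence and a union bound over the omitted block give (12).

It follows that
$$E\big[x^{Y_v/2}\big]\le x+\sum_{t\ge2}t\,x^{(3-t)/2}\le x+16\sqrt x\le x^5.$$
Therefore $\Pr\{\sum_vY_v>22k\}\le x^{-6k}$. There are at most $(ex)^{2k}\le x^{5k}$ choices of $A,A'$. The probability that (11) fails for some choice is at most $\sum_{k=1}^{n/2}(k/n)^k=o(1)$. ∎

**Theorem 2.** Fix $\eta,\epsilon\in(0,1)$. There is $c_2$, depending only on $\eta$ and $\epsilon$, such that for every $F$ and $R$, whp
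$$T_\eta(n)\le c_2\min\{\Psi(1-\epsilon),\,B(b-\epsilon)\}.\tag{13}$$

*Proof.* By (3), an active link $e=(u,v)$ carries at most
$$\frac{B(r_e)}{\kappa(I_v(A))}.\tag{14}$$
Consider any schedule serving a set $\mathcal P$ of at least $\eta N$ pairs at rate $\lambda$.

Give link $e$ the length $\ell_e=0$ if $r_e<1-\epsilon$, and $\ell_e=\log(2+r_e)$ otherwise. By (11) and (14), the sum of rate times length in any slot is at most $22\,\Psi(1-\epsilon)\log n$.

Let $s=2+\log_2(1/\epsilon)$. Then
$$nE[e^{-s\ell_e}]\le1-\epsilon+\int_0^\infty(2+r)^{-s}\,dr\le1-\epsilon/2.$$
Two given nodes are joined by at most $n^{j-1}$ simple paths with $j$ links. By Markov's inequality, the probability that their distance is at most $(\log n)/(2s)$ is bounded by
$$\sqrt n\sum_{j\ge1}\frac{(1-\epsilon/2)^j}{n}\le\frac{2}{\epsilon\sqrt n}.$$
Thus whp at most $\eta N/2$ pairs are this close, and at least half of $\mathcal P$ is farther apart. Averaging over the schedule gives
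$$\frac{\lambda|\mathcal P|}{2}\cdot\frac{\log n}{2s}\le22\,\Psi(1-\epsilon)\log n,$$
so that $T_\eta(n)\le88s\,\Psi(1-\epsilon)$.

For the second bound, (F1) shows that whp only $(y(b-\epsilon)^2+o(1))N$ pairs are connected in $G_{b-\epsilon}$. Since $y(b-\epsilon)^2<\eta$, a fixed positive fraction of $\mathcal P$ must use a link of rank above $b-\epsilon$ on every route. By (11) and (14), such links carry at most $22B(b-\epsilon)$ in total in any slot. This proves (13). ∎

Theorems 1 and 2 combine as follows.

**Corollary 1.** If $B(1-\epsilon)=O(B(1+\epsilon))$ and $B(b-\epsilon)=O(B(b+\epsilon))$ for some fixed $\epsilon\in(0,1)$, then whp
$$T_\eta(n)=\Theta\left(\min\left\{\sup_{1\le d\le n}B(d)\frac{\log(2+d)}{\log n},\ B(b)\right\}\right).\tag{15}$$

*Proof.* Monotonicity of $B$ gives $\Psi(1-\epsilon)\le\max\{\Psi(1+\epsilon),B(1-\epsilon)\log4/\log n\}=O(\Psi(1+\epsilon))$. The bounds (7) and (13) then agree in order. ∎

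The first term in (15) is the limit on crossing the network, and the second is the limit on reaching the terminals. The hypothesis excludes only an abrupt drop of $B$ at a percolation threshold. Some such hypothesis is needed. If exactly the links of $G_1$ are usable, (F1) gives zero throughput. If those of $G_{1+\epsilon}$ are usable and $\eta$ is small, the throughput can be of order $n/\log n$.

### C. Performance Comparison

We now evaluate the law for specific distributions.

**Corollary 2.** Use the rate (1) with fixed $\beta\ge1$ and $\sigma^2>0$, and fix $\eta\in(0,1)$. For every sequence of gain distributions, $T_\eta(n)=O(n/\log n)$ whp. Moreover, the following orders hold whp.

| Gain distribution | $T_\eta(n)$ |
|---|---|
| On–off: $\gamma\in\{0,1\}$, $\Pr\{\gamma=1\}=d_*/n$, with $b+1\le d_*\le n/2$ and $\beta\sigma^2\le1$ | $\Theta\big(n\log^2d_*/(d_*\log n)\big)$ |
| Power law: $\Pr\{\gamma\ge x\}=x^{-a}$ for $x\ge1$, with $0<a<1$ | $\Theta(n/\log n)$ |
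| Power law with $a=1$ | $\Theta(n/\log^2n)$ |
| Power law with $a>1$ | $\Theta(n^{1/a}/\log n)$ |
| Log-normal: $\log\gamma\sim\mathcal N(0,s^2)$, $s>0$ | $\Theta\big(e^{s\sqrt{2\log n}}/\sqrt{\log n}\big)$ |
| Rayleigh: $\gamma$ exponential with mean one | $\Theta(\log n)$ |

*Proof.* Write $V(d)=B(d)\log(2+d)/\log n$. With $\epsilon=1/2$, the theorems give $T_\eta=O(\sup_{d\ge1/2}V(d))$, and $T_\eta=\Omega(V(d))$ for any $d\ge b+1$. Under (1), $B(d)=\kappa(\theta(d)/\beta-\sigma^2)$ when the argument is nonnegative, and $B(d)=0$ otherwise.

*General bound.* Suppose $B(d)=k\ge1$. One interferer with gain at least $\theta(d)$ already exceeds the permitted interference, so
$$k/n\le(1-d/n)^{k-1}.\tag{16}$$
For $k\ge2$, this gives $d\le2(n/k)\log(n/k)\le(n/k)^2$. The bound $d\le(n/k)^2$ also holds for $k=1$. Hence $B(d)\le n/\sqrt d$, and $\sup V=O(n/\log n)$.

*On–off gains.* Here $B(d)=0$ for $d>d_*$. For $d\le d_*$, $B(d)$ is the largest $k$ satisfying (16) with $d_*$ in place of $d$. Any solution with $k\ge n/d_*$ has $k\le1+(n/d_*)\log d_*$. Conversely, $k=\lceil n\log d_*/(8d_*)\rceil$ is a solution for large $n$, because the right side of (16) is then at least $d_*^{-1/4}$. Thus $B(d)=\Theta(n\log d_*/d_*)$, and $V$ is maximized at $d=d_*$.

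*Remaining cases.* Let $\mu(z)=E[\min\{\gamma/z,1\}]$. For $\tau,z>0$, Markov's inequality gives $\Pr\{S_j>\tau\}\le j\mu(\tau)$ and $\Pr\{S_j\le\tau\}\le\exp(\tau/z-j\mu(z)/2)$. Therefore
$$\min\Big\{\frac n2,\frac1{2\mu(\tau)}\Big\}\le\kappa(\tau)\le1+\frac{2(\tau/z+\log n)}{\mu(z)}.\tag{17}$$
For a fixed distribution with finite positive mean, (17) yields $B(d)=O(\theta(d)+\log n)$. It also yields $B(d)=\Omega(\min\{n,\theta(d)\})$ whenever $\theta(d)\ge2\beta\sigma^2$. Three cases follow.

- For $a>1$, we have $\theta(d)=(n/d)^{1/a}$, and $d=b+1$ attains the order of $\sup V$.
- For Rayleigh gains, $\theta(d)=\log(n/d)$, and $d=\sqrt n$ attains it.
- For log-normal gains, $\log\theta(d)=s\sqrt{2\log(n/d)}+O(1)$ when $d\le n/2$, and $\theta(d)\le1$ otherwise. Concavity gives $\theta(d)=O\big(\exp(s\sqrt{2\log n}-s\log d/\sqrt{2\log n})\big)$. The resulting bound on $V$ is attained in order at $\log d=\sqrt{\log n}$.

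For $a<1$, we have $\mu(z)\le z^{-a}/(1-a)$, so $B(b+1)=\Omega(n)$. This matches the general bound.

For $a=1$, we have $\mu(z)=(1+\log z)/z$ for $z\ge1$, so $B(b+1)=\Omega(n/\log n)$. Taking $z=n^{1/4}$ in (17) gives the matching estimate $B(d)=O(n/(d\log n)+n^{1/4})$. ∎

The best order over all distributions is thus $n/\log n$. It is attained on a backbone of constant degree, below the connectivity threshold at which the construction of [3] operates. The power law with $a=2/\alpha_0$ is the distribution of the path loss $r^{-\alpha_0}$ from the center of a unit disk to a uniform point. Independent gains with this marginal therefore attain the best order for every $\alpha_0>2$.

The on–off case isolates the gain from selecting slots. A set of $k$ links chosen without examining the cross gains has at most $k(1-d_*/n)^{k-1}=O(n/d_*)$ expected successes. The protocol increases this by a factor of order $\log d_*$, and Lemma 4 shows that no larger increase is possible.

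## V. Conclusion

The multi-hop throughput of static networks with random connections has been characterized for arbitrary gain distributions and monotone rate functions. The bounds match up to constants unless the link quality drops abruptly at one of two percolation thresholds. Parallel opportunistic routing with at most two link thresholds attains this order. The constants depend on the fraction $\eta<1$ of pairs served. The converse applies to routing with a common transmit power and interference treated as noise, and does not address power control, network coding, or physical-layer cooperation.

## Appendix: Proof of Lemma 2

Let $e(S,W)$ count the ordered pairs in $S\times W$ that are adjacent in $G_d$. We first show that, for $d\ge3$, whp
$$e(S,W)\le1.1\,d|S||W|/n+180|W|\log d\qquad\text{for all }S\subset W.\tag{18}$$

Put $w=|W|$. For $w\le n/d^2$, the probability that some set of size $w$ spans at least $3w$ links is at most
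$$\Big(\frac{en}{w}\Big)^w\Big(\frac{ewd}{6n}\Big)^{3w}\le\Big(\frac12\sqrt{\frac wn}\Big)^w.$$
These bounds sum to $o(1)$, so whp $e(S,W)\le6w$ throughout this range.

For larger $w$, note that $e(S,W)$ is a sum of independent Bernoulli variables with coefficients at most two. Hence $E[\exp(e(S,W)/20)]\le\exp(1.1\,d|S|w/(20n))$, and
$$\Pr\{e(S,W)>1.1\,d|S|w/n+60w\log(en/w)\}\le(en/w)^{-3w}.$$
There are at most $(en/w)^{2w}$ choices of $S\subset W$, and $\sum_w(en/w)^{-w}=o(1)$. Since $\log(en/w)\le3\log d$ in this range, (18) follows.

Next, by the Chernoff bound, a fixed set of $\lceil\zeta n/5\rceil$ nodes has average degree below $0.95d$ with probability at most $e^{-c\zeta dn}$, where $c>0$ is absolute. For large $d_0$, a union bound over at most $2^n$ sets shows that whp at most $\zeta n/5$ nodes have degree below $0.95d$.

Assume both properties, and let $H$ be any subgraph missing at most $\zeta dn/200$ links. At most $\zeta n/5$ nodes lose more than $0.05d$ links. Thus at most $2\zeta n/5$ nodes have degree below $0.9d$ in $H$.

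Repeatedly remove a node whose current degree is below $0.7d$. Suppose that the removed set $X$ reaches size $z=\lfloor\zeta n\rfloor$. At least half of its nodes had more than $0.2d$ neighbors removed before them, so $e(X,X)\ge0.2dz$. However, (18) gives $e(X,X)\le0.11dz+180z\log d$, a contradiction for large $d_0$. The process therefore leaves a set $U$ of at least $(1-\zeta)n$ nodes on which $H$ has minimum degree at least $0.7d$.

Let $S$ and $W$ be balls of consecutive radii around a node in $H[U]$. Then $e(S,W)\ge0.7d|S|$. If $|W|\le n/2$, (18) gives
$$|W|\ge\frac{d}{1200\log d}|S|\ge\sqrt d\,|S|$$
for large $d_0$. Every ball of radius $\lceil2\log n/\log d\rceil$ thus has more than $n/2$ nodes. Any two such balls intersect, so $H[U]$ has diameter at most $6\log n/\log d$. ∎
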